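\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{Forbidden Paths in Bipartite Graphs and Well-Quasi-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korpelainen and Lozin proved that $(P_7,Sun_4)$-free bipartite graphs are not well-quasi-ordered (wqo) by induced subgraphs. We extend this to a complete classification: for every $k$ and every graph $H$, we determine whether the $(P_k,H)$-free bipartite graphs are wqo. The answer is the same for all $k\ge 9$. With exactly two exceptions, the wqo classes remain wqo when the vertices are labelled.
\end{abstract}

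\section{Introduction}

A reflexive and transitive relation $\le$ is a {\it well-quasi-order} (wqo) if every infinite sequence has terms $x_i\le x_j$ with $i<j$. For finite graphs under the induced subgraph relation, this means that there is no infinite {\it antichain}, that is, no infinite set of pairwise incomparable graphs. A class is {\it labelled wqo} if it stays wqo when the vertices receive labels from any fixed wqo and each vertex must be mapped to one with an equal or larger label.

The $H$-free graphs are wqo exactly when $H$ is an induced subgraph of $P_4$ \cite{Dam}. The bipartite case is richer. Because of the even cycles, a wqo class of bipartite graphs with finitely many forbidden induced subgraphs has to exclude some path $P_k$. Ding \cite{Ding} showed that excluding $P_8$ is not enough and asked about $P_7$. The main theorem of Korpelainen and Lozin \cite{KL} says that even the $(P_7,Sun_4)$-free bipartite graphs are not wqo. They also proved that the $P_6$-free, the $(P_7,S_{1,2,3})$-free and the $(P_7,Sun_1)$-free bipartite graphs are wqo. Here $Sun_i$ is a $C_4$ with a leaf attached to each of $i$ vertices, and $S_{1,2,3}$ is the subdivided claw with legs of lengths $1,2,3$.

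The classification for one forbidden graph has since been completed: $H$-free bipartite graphs are wqo if and only if $H$ is edgeless or an induced subgraph of $P_1+P_5$, $P_2+P_4$ or $P_6$ (see \cite{DLP20}). It is also known that excluding a path and a complete bipartite graph gives a wqo class \cite{Ding,GRS,ALR}. Alecu, Atminas, Lozin and Malyshev \cite{AALM} described the $2P_3$-free bipartite graphs, which contain the antichain of \cite{KL}, and asked where wqo begins among their subclasses. To our knowledge, the $(P_k,H)$-free bipartite graphs have not been classified for any $k\ge7$.

We give the classification for all $k$. It involves the following graphs.
\begin{itemize}
\item Start with $S_{1,2,3}$ and repeatedly add, to either part, a vertex adjacent to all or to none of the vertices of the other part. Let $\mathcal S$ be the set of induced subgraphs of the resulting graphs.
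\item $F=K_{1,3}+P_2$.
\item The domino $\Dom$ is a $C_6$ with a chord between two opposite vertices. We obtain $\Dom_1$ by attaching a leaf to a vertex of degree 3, $\Dom_2$ by attaching a leaf to a vertex of degree 2, and $\Dom_3$ by adding a twin of a vertex of degree 2.
\item $R^1_s$ is $K_{3,s}$ with a leaf at each of two vertices of the part of size 3. $R^2_s$ is $K_{2,s}$ with a leaf at each vertex of the part of size 2, plus an isolated vertex. $R^3_s$ is $K_{2,s}$ with one leaf at one vertex of the part of size 2 and two leaves at the other. $Q$ is a $C_4$ with a leaf at one vertex and a pendant path of two edges at an adjacent vertex. Let $\mathcal R$ be the set of induced subgraphs of $P_6$, $Q$, $K_{s,s}$, $R_s^1$, $R_s^2$ and $R_s^3$, for $s\ge1$.
\end{itemize}

\begin{thm}\label{main}
The class of $(P_k,H)$-free bipartite graphs is well-quasi-ordered by induced subgraphs if and only if one of the following holds:
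\begin{itemize}
\item[(a)] $k\le 6$;
\item[(b)] $k=7$ and $H\in\mathcal S$;
\item[(c)] $k=7$ and $H\in\{F,F+P_1\}$;
\item[(d)] $k=8$ and $H\in\{\Dom,\Dom_1,\Dom_2,\Dom_3\}$;
\item[(e)] $k\ge8$ and $H\in\mathcal R$.
\end{itemize}
The classes in (a), (b), (d) and (e) are labelled wqo, and the two classes in (c) are not.
\end{thm}

For example, $Sun_4\notin\mathcal S$, while all its proper induced subgraphs belong to $\mathcal S$. Thus Theorem~\ref{main} shows that $Sun_4$ is minimal in the theorem of \cite{KL}, and it identifies every graph that can replace $Sun_4$ there.

The negative results are in Section~\ref{neg}. The positive results, in Section~\ref{pos}, come from a general criterion (Theorem~\ref{crit}): a finitely defined class of bipartite graphs is labelled wqo unless it contains arbitrarily long {\it ladders}. Ladders generalize the patterns of Brignall and Cocks \cite{BC}, whose absence alone does not imply labelled wqo \cite{Bri}. The criterion relies on a theorem of Dumas and Lopez \cite{DL} and on the Separator Lemma from the preprint of Duron, M\"ahlmann and Toru\'nczyk \cite{DMT}. Both are stated in Section~\ref{sec:crit}.

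Graphs are simple and, except for ladders, finite. A graph {\it contains} $H$ if it has an induced subgraph isomorphic to $H$, and is $H$-free otherwise. Paths and embeddings in undirected graphs are induced. A class is {\it hereditary} if it is closed under induced subgraphs. We write $+$ for disjoint union and $u\sim v$ for adjacency. Two vertices in the same part are {\it twins} if their neighborhoods are equal, and {\it comparable} if their neighborhoods are nested. Given a bipartition of $G$, the {\it complement} $\widetilde G$ is obtained by exchanging edges and non-edges between the parts. Note that $\widetilde P_7=P_7$, $\widetilde P_6=P_2+P_4$ and $\widetilde F=F$.

\section{Classes of bipartite graphs that are not well-quasi-ordered}\label{neg}

We first recall the construction of \cite{KL}. For a permutation $\pi$ of $\{1,\ldots,n\}$, the {\it $T$-graph} $T_\pi$ consists of four independent sets $A,B,C,D$ of size $n$. Its edges are $a_ib_{\pi(i)}$ for all $i$, $a_id_j$ and $b_ic_j$ for $j\le i$, and all pairs between $C$ and $D$.

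\begin{thm}[Korpelainen and Lozin \cite{KL}]\label{T}
The $T$-graphs are $2P_3$-free, hence $P_7$-free, and include an infinite antichain.
\end{thm}

The following standard fact lets us complement antichains.

\begin{lem}\label{compl}
Let $G_1,G_2,\ldots$ be an infinite antichain of bipartite graphs. A hereditary wqo class contains only finitely many of the $G_i$ and only finitely many of the $\widetilde G_i$.
\end{lem}

\begin{proof}
It suffices to show that the graphs of the class, taken with ordered bipartitions, are wqo under part-preserving embeddings. Any infinite sequence of connected graphs in the class has three terms, each embedding in the next. Each of the two embeddings preserves or swaps the parts, so one of them or their composition preserves the parts. Higman's lemma, applied to components, gives the general case.
\end{proof}

\subsection{The classes of $(P_7,H)$-free bipartite graphs that are not WQO}

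\begin{dfn}
The infinite graph $Z$ has vertices $\ldots,x_0,y_0,x_1,y_1,\ldots$, in this order, with $x_i\sim y_j$ if and only if $j>i$ or $j=i-1$. A {\it segment} is a subgraph induced by a finite interval of the order. Let $Z_n$ be the segment from $y_0$ to $x_n$. We obtain $Z_n'$ from it by adding twins $y_0'$ and $x_n'$ of $y_0$ and $x_n$. We obtain $Z''_n$ from $Z_n$ by attaching a leaf $x^\circ$ to $y_0$ and a leaf $y^\circ$ to $x_n$.
\end{dfn}

The graph $Z$ is a bipartite version of the widdershins graph of Brignall, Engen and Vatter \cite{BEV}. The map $x_i\leftrightarrow y_{n-i}$ is an automorphism of $Z$ and induces automorphisms of $Z_n,Z_n',Z_n''$. Shifting the order by one position turns $Z$ into its complement. Segments on seven vertices are copies of $S_{1,2,3}$. In $Z$ we have $N(x_j)\subseteq N(x_i)$ for $j\ge i+2$, and
\[
N(x_{i+1})\setminus N(x_i)=\{y_i\},\qquad N(x_i)\setminus N(x_{i+1})=\{y_{i-1},y_{i+1}\}.
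\]
Hence $Z$ is $F$-free, and its copies of $2P_2$ are exactly the segments on four vertices. Also, $Z'_n$ has exactly two copies of $F$, namely $\{y_0,y_0',x_1,y_1,x_2,y_2\}$ and its mirror image. It has no three pairwise incomparable vertices in one part, so it is $C_6$-free.

\begin{lem}\label{Z}
The graphs $Z'_n$ and $Z''_n$ are $P_7$-free, and each of the two families includes an infinite antichain. The segments are not labelled wqo.
\end{lem}

\begin{proof}
The formulas above show that, of any two vertices in one part of $Z'_n$ or $Z''_n$, one has at most one neighbor not shared with the other. This fails for the second and sixth vertices of $P_7$.

Give twins the same position in the order. Vertices in consecutive positions lie in a common $2P_2$, and vertices in a common $2P_2$ are at most three positions apart. So an embedding $Z_n\to Z_m$ which maps the two ends to the two ends forces $m=O(n)$. This proves the last statement. An embedding $Z'_n\to Z'_m$ maps the two copies of $F$ onto the two copies of $F$, and again $m=O(n)$.

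Now embed $Z''_n$ in $Z''_m$, with $n$ large. Each of the edges $x^\circ y_0$ and $y^\circ x_n$ forms an $F$ with many disjoint claws. In particular, $Z_n''$ has two disjoint copies of $F$, so the image includes both new leaves of $Z''_m$. Their two preimages have degree 1 and together meet every copy of $F$, so they are $x^\circ$ and $y^\circ$. Thus $Z_n$ is mapped into $Z_m$, ends to ends, and $m=O(n)$. In both families, a sufficiently sparse subsequence is therefore an antichain.
\end{proof}

\begin{thm}\label{neg7}
If the $(P_7,H)$-free bipartite graphs are wqo, then $H\in\mathcal S\cup\{F,F+P_1\}$.
\end{thm}

\begin{proof}
By the three preceding statements, $H$ is contained in a $T$-graph, in the complement of a $T$-graph, and in graphs $Z'_n$, $\widetilde{Z'_n}$ and $\widetilde{Z''_n}$ with large indices.

Suppose first that $H$ contains $F$. As $H$ is contained in $Z'_n$, only the center of the claw is adjacent to two leaves of the claw. In $\widetilde{Z'_n}$ we may assume that this copy of $F$ is $\{y_0,y_0',x_1,y_1,x_2,y_2\}$. There every other $x$-vertex is adjacent to the leaves $y_0,y_0'$, and every other $y$-vertex has no neighbor in $F$. So $H=F+sP_1$ for some $s$. In $\widetilde{Z''_n}$, a copy of $F$ uses a new vertex, say $x^\circ$. It then uses $y_0$, the only non-neighbor of $x^\circ$ in the opposite part. The only further vertex adjacent to neither of these is $x_1$. Hence $s\le1$.

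Now let $H$ be $F$-free, and view it inside $Z'_n$. If $H$ uses both $y_0$ and $y_0'$, it omits one of $x_1,y_1,x_2,y_2$. Its vertices before the omitted one lie in $\{y_0,y_0',x_1,y_1,x_2\}$. This set induces the same bipartite graph as the segment from $y_0$ to $y_2$, so we can move these vertices to a translate of that segment far to the left. Treating the other end in the same way, we embed $H$ in $Z$.

In a $T$-graph, every $C_4$ has two comparable opposite vertices. Indeed, either it has two vertices in $C$ or two in $D$, or it is $abcd$ with one vertex in each set, and then $N(a)\subseteq N(c)$. Suppose that $V(H)$ includes disjoint intervals $I<I'$ of four vertices each. The $x$-vertices of $I$ are incomparable, and so are the $y$-vertices of $I'$. These four vertices form a $C_4$, which is impossible, unless $I\cup I'$ is an interval beginning with a $y$-vertex. In that case $I\cup I'$ induces a connected graph whose complement has such a $C_4$, which is also impossible.

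Thus all maximal intervals of $V(H)$ have at most three vertices, except possibly one with at most seven. If the last interval has at most three vertices, its first vertex is adjacent to all or none of the opposite part of $H$. The symmetric statement holds for the first interval. Deleting such vertices reduces $H$ to an induced subgraph of $S_{1,2,3}$, so $H\in\mathcal S$.
\end{proof}

\subsection{The classes of $(P_k,H)$-free bipartite graphs, $k\ge 8$, that are not WQO}

We need two more antichains. The first uses the familiar device of joining residue classes of a cycle (compare \cite{DLP18}).

\begin{lem}\label{W}
The $(P_8,K_{3,3}-e)$-free bipartite graphs are not wqo.
\end{lem}

\begin{proof}
For $n\ge2$, let $W_n$ be the cycle on $\mathbb Z_{6n}$ with all edges added between the residues $0$ and $3$ modulo 6. Let $K$ be the biclique so formed. The components of $W_n-K$ are single edges. A path which misses a side of $K$ has at most five vertices. Any other path meets $K$ in two or three consecutive vertices, so it has at most seven. A vertex outside $K$ has degree 2 and a neighbor of degree 2, so it lies in no $K_{3,3}-e$. Hence $W_n$ is in the class.

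An embedding $W_n\to W_m$ maps $K$ into the biclique of $W_m$, by degrees. Each other vertex distinguishes two vertices on one side of $K$, so it is mapped outside the biclique. Every edge of the cycle has an end outside $K$, so the cycle is mapped into the cycle and $m=n$.
\end{proof}

\begin{lem}\label{T0}
The $(P_9,\Dom)$-free bipartite graphs are not wqo.
\end{lem}

\begin{proof}
Obtain $T^0_\pi$ from $T_\pi$ by deleting the edges between $C$ and $D$ and adding twins $c_0\in C$ and $d_0\in D$ of $c_1$ and $d_1$. This graph consists of two $2P_2$-free {\it halves}, $A\cup D$ and $B\cup C$, joined by a matching. No matching edge lies in a $C_4$, and $\Dom$ contains $2P_2$, so $T^0_\pi$ is $\Dom$-free.

The edges of a path within one half form a subpath with at most three edges. If there are three, one end of the subpath lies in $C\cup D$ and is an end of the whole path. Since matching edges are never consecutive, a path has at most seven edges.

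An embedding $T^0_\pi\to T^0_\tau$ maps each of the bicliques $A\cup\{d_0,d_1\}$ and $B\cup\{c_0,c_1\}$ into a half. The halves are different, because the two bicliques together contain $2P_2$. So matching edges go to matching edges. Every vertex of $C\cup D$ has a neighbor in $A\cup B$, so all four sets are preserved, up to exchanging the halves. Identifying the added twins with the original vertices, we get an embedding $T_\pi\to T_\tau$. Now apply Theorem~\ref{T}.
\end{proof}

\begin{thm}\label{neg8}
Let $k\ge8$. If the $(P_k,H)$-free bipartite graphs are wqo, then $H\in\mathcal R$, or $k=8$ and $H\in\{\Dom,\Dom_1,\Dom_2,\Dom_3\}$.
\end{thm}

\begin{proof}
Complements of even cycles are $P_8$-free, since $\widetilde P_8$ has a vertex of degree 3. By Lemma~\ref{compl}, $H$ has a bipartition $(X,Y)$ for which $J=\widetilde H$ is a disjoint union of paths. As before, $H$ is contained in some $Z'_n$, in a $T$-graph and in the complement of a $T$-graph. So $H$ is $(C_6,2P_3,C_4+P_2)$-free, and $J$ is $(3P_2,2P_3)$-free. Deleting the isolated vertices of $J$ therefore leaves a graph $J_0$ which is $P_2+P_4$ or is contained in $P_6$. If $J_0$ has no vertices, $H$ is complete bipartite, so assume otherwise. Let $J$ have $s$ isolated vertices in $X$ and $t\le s$ in $Y$. By Lemma~\ref{W}, $H$ is $(K_{3,3}-e)$-free.

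If $s\ge2$, then each vertex of $X\cap V(J_0)$ has degree at most 1 in $H$, and so $|Y|\le3$. If $|Y|=3$, these vertices are leaves of $H$. As $J$ has no cycle, there are at most two of them and they have different neighbors, so $R^1_s$ contains $H$. If $|Y|\le2$, then $J_0$ is contained in a $P_5$ or a $P_2+P_3$ having two vertices on the side of $Y$. So $R^2_s$ or $R^3_s$ contains $H$.

If $s\le1$ and $t=0$, then either $J_0$ is contained in $P_6$ and $Q$ contains $H$, or $J_0=P_2+P_4$ and $H$ is $P_6$ or $\Dom_2$.

If $s=t=1$, then $J_0=P_6$ and $J_0=P_2+P_4$ would give a $K_{3,3}-e$. If $J_0$ is contained in $P_4$, then $Q$ contains $H$. The remaining cases $J_0=2P_2,\,P_5,\,P_2+P_3$ give $H=\Dom,\,\Dom_1,\,\Dom_3$.

Finally, if $k\ge9$, then $H$ is $\Dom$-free by Lemma~\ref{T0}.
\end{proof}

\section{Classes of bipartite graphs that are well-quasi-ordered}\label{pos}

All proofs in this section use the following graphs.

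\begin{dfn}\label{ladder}
A {\it ladder of length $m$} is a bipartite graph made of $m$ linearly ordered {\it columns}, lying alternately in the two parts. A column $U$ has vertices $u_i$, $i\in\mathbb Q$, and the vertices with index $i$ form {\it row} $i$. For columns $U<V$ in different parts there are $\lambda(U,V),\rho(U,V)\in\{0,1\}$ such that the adjacency of $u_i$ and $v_j$ (1 for an edge) is
\[
\begin{cases}
\lambda(U,V)&\text{if } j<i,\\
1-\rho(U,V)&\text{if $j=i$ and $U,V$ are consecutive},\\
\rho(U,V)&\text{otherwise.}
\end{cases}
\]
A class contains a ladder if it contains all its finite induced subgraphs.
\end{dfn}

An interval of columns of a ladder is a ladder. So are the complement and the {\it reflection}, which reverses the order of both rows and columns. A lower-case letter denotes a vertex of the corresponding column.

A pair $UV$ of columns from different parts is {\it empty}, {\it complete}, a {\it matching}, a {\it co-matching} (the complement of a matching), or a {\it chain} (when $\lambda\ne\rho$). The last three types are {\it mixed}: every vertex has a neighbor and a non-neighbor in the other column. Consecutive pairs are called {\it links}. Links are mixed, and only links can be matchings or co-matchings. In a link $U<V$, the vertex $u_i$ has a neighbor in a row $j\ge i$. A pair is {\it dense} if it is neither empty nor a matching. Let $\delta(U)$ be the set of columns forming a dense pair with $U$.

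Once finitely many vertices have been chosen, $u^+$ and $u^-$ denote vertices of $U$ whose rows are greater, respectively smaller, than all rows used so far. Such a {\it far} vertex is adjacent to all or none of the chosen vertices of a column $V$. In the first case it {\it sees} $V$. Thus $UV$ is dense exactly when $u^+$ or $u^-$ sees $V$, and is a chain exactly when just one of them does. Far vertices are chosen last, and each can be taken in any number of copies. A finite subgraph is {\it dominated} if some far vertex is adjacent to all its vertices in the opposite part.

Two columns in one part are {\it similar}, written $U\equiv V$, if the same far vertices see them. A column $N$ is {\it bent} at $U,V$ if $NU$ and $NV$ are chains and neither $n^+$ nor $n^-$ sees both $U$ and $V$. If $N$ is not bent at any two columns, then one of $n^+,n^-$ sees exactly the columns of $\delta(N)$. We denote it by $n^*$.

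\begin{lem}\label{uniform}
If any two columns in the same part of a ladder are similar, then each row is a path, the complement of a path, or a segment. If moreover the links are matchings, each row is a path.
\end{lem}

\begin{proof}
We have $\rho(U,V)=1$ if and only if $u^-$ sees $V$, if and only if $v^+$ sees $U$. So $\rho(U,V)$ depends only on the part containing $U$. If both values are 0, as happens for matchings, the row is a path. If both are 1, it is the complement of a path. Otherwise it is a segment.
\end{proof}

\begin{lem}\label{valley}
In each part of a ladder, either one of the sets $\delta(U)$ includes all the others, or there are successive columns $U,T_1,\ldots,T_\ell,V$ of that part ($\ell\ge0$) and far vertices $y,z$ with the following properties: $\delta(T_i)\subseteq\delta(U)\cap\delta(V)$ for all $i$, and among these columns $y$ sees only $U$ and $z$ sees only $V$.
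\end{lem}

\begin{proof}
Take a shortest sequence $U,T_1,\ldots,T_\ell,V$ of successive columns without a greatest set $\delta$. There is a greatest set after deleting $V$, and another after deleting $U$. These two are incomparable, so they are $\delta(U)$ and $\delta(V)$. Choose $y$ in a column of $\delta(U)\setminus\delta(V)$ and $z$ in a column of $\delta(V)\setminus\delta(U)$.
\end{proof}

A {\it composition} of bipartite graphs with parts $(X_1,Y_1)$ and $(X_2,Y_2)$ is their disjoint union together with all or none of the edges between $X_1$ and $Y_2$, and all or none of those between $X_2$ and $Y_1$. These are the union, join and skew join of \cite{KL}.

\begin{thm}\label{comp}
\begin{itemize}
\item[(i)] {\rm\cite{FGV}} Every $(P_7,S_{1,2,3})$-free bipartite graph with at least two vertices is a composition of two smaller graphs.
\item[(ii)] {\rm\cite{Ding,KL}} If a set of bipartite graphs is wqo under part-preserving embeddings, then so is its closure under composition.
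\end{itemize}
\end{thm}

\begin{lem}\label{base}
Every ladder of length $13$ contains $P_7$ or $S_{1,2,3}$.
\end{lem}

\begin{proof}
Suppose not, and decompose rows $1,\ldots,150$ recursively by Theorem~\ref{comp}(i). Some piece $M$ has between 50 and 100 vertices of the first column. No vertex outside $M$ distinguishes two vertices of $M$ from the same part. Let $I_U=\{i:u_i\in M\}$. If $UV$ is a link and $j\in I_U$ is neither least nor greatest, then $v_j$ distinguishes two vertices of $M\cap U$, so $j\in I_V$. Hence $I_U$ and $I_V$ differ in at most four elements. As there are 12 links, $M$ includes a whole row $i$ and misses a whole row $j$. By reflection, assume $i<j$. Then $\rho(U,V)$ depends only on $V$.

Let $z_1,\ldots,z_{13}$ be a row. Among the earlier vertices of the opposite part, each $z_t$ is adjacent either only to $z_{t-1}$ (type 0) or to all but $z_{t-1}$ (type 1). Complementation exchanges the types and preserves $P_7$ and $S_{1,2,3}$.

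One of $z_4,z_6$ is not adjacent to $z_7$, and it has a neighbor among $z_1,z_3,z_5$. If $z_8$ has type 0, this edge forms a $2P_2$ with $z_7z_8$. By complementation, $z_8$ lies in a $2P_2$ with earlier vertices whatever its type. Adding $z_9$ gives $P_2+P_3$, with $z_9$ at an end of the $P_3$. This also holds in the complement, so assume that $z_{10}$ has type 0. If $z_{11},z_{12},z_{13}$ have type 0 too, the $P_3$ grows to a $P_7$. Otherwise the first of them of type 1 forms an $S_{1,2,3}$ with the $P_2$ and the last four vertices of the path built so far.
\end{proof}

\subsection{Classes without long ladders}\label{sec:crit}

Throughout this subsection, $\mathcal C$ is the class of bipartite graphs avoiding a given finite set of induced subgraphs, and $\mathcal C$ contains no ladder of length $m$. We will show that $\mathcal C$ is labelled wqo.

For disjoint vertex sets $X,Y$ of a graph $G$, let $\rk(X,Y)$ be the rank over $GF(2)$ of the adjacency matrix between them, and let $\rk(X)=\rk(X,V(G)\setminus X)$. This function is submodular. By \cite{OS}, a class has bounded rank-width if and only if it has bounded clique-width. Moreover, a graph of rank-width greater than $t$ has a {\it well-linked} set $W$ of size $t$, meaning that $\rk(X)\ge\min(|W\cap X|,|W\setminus X|)$ for all $X$.

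\begin{thm}[Dumas and Lopez \cite{DL}]\label{DL}
A hereditary class of bounded clique-width which is not labelled wqo existentially transduces all paths. That is, there are a finite label set and existential first-order formulas $\nu(x)$, $\varphi(x,y)$ such that every path is defined in some labelled graph of the class, with $\nu$ giving its vertices and $\varphi$ its edges.
\end{thm}

A {\it pattern} has vertices $(i,j)$, $1\le i\le r$, $1\le j\le m$, divided into layers according to $j$. Each layer is a clique or an independent set. Non-consecutive layers have all or none of the edges between them. For each $j<m$, the adjacency of $(i,j)$ and $(i',j+1)$ is given by one of the relations $=,\ne,<,\le,>,\ge$ between $i$ and $i'$. A hereditary class is {\it pattern-free} if, for some $r$ and $m$, it contains no pattern with these parameters.

\begin{thm}[Separator Lemma \cite{DMT}]\label{sep}
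For every pattern-free class there are a constant $c$ and a function $f$ as follows. If $G$ is in the class and $W\subseteq V(G)$ has at least $f(t)$ vertices, then $V(G)$ has a partition $V_1,\ldots,V_t$ into sets meeting $W$ such that $\rk(\bigcup_{i<j}V_i,\bigcup_{i>j}V_i)\le c$ for every $j$.
\end{thm}

There are finitely many ladders of length $m$, so there is $r\ge2$ such that $r$ rows of such a ladder never induce a graph in $\mathcal C$. Consequently:
\begin{itemize}
\item[$(*)$] No graph in $\mathcal C$ contains an array of $m$ columns and $2^mr$ rows in which every two columns obey the adjacency rule of Definition~\ref{ladder}.
\end{itemize}
Indeed, a bipartition splits some $r$ of the rows in the same way. Consecutive columns of this subarray have edges between them, so they lie in different parts, and we have $r$ rows of a ladder.

It follows that $\mathcal C$ is pattern-free. In a large pattern with $m$ layers, let $d_j$ count the relations $\le$ and $>$ before layer $j$, and take $(mi-d_j,j)$ as row $i$ of column $j$. This turns $\le$ into $<$ and $>$ into $\ge$, and gives an array excluded by $(*)$.

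The next proof pumps expressions into periodic graphs, as is done in \cite{DL}.

\begin{lem}\label{pump}
Every subclass of $\mathcal C$ of bounded clique-width is labelled wqo.
\end{lem}

\begin{proof}
We use NLC-expressions with $w$ colors. Their leaves are colored vertices. Each inner node takes the disjoint union of two graphs, joins vertices of the first to vertices of the second according to their colors, and applies a recoloring map. The graphs of $\mathcal C$ with such an expression form a hereditary class $\mathcal C_w$ of bounded clique-width, and each subclass of bounded clique-width lies in some $\mathcal C_w$.

Suppose that $\mathcal C_w$ is not labelled wqo, and take $\nu,\varphi$ from Theorem~\ref{DL}. Consider the expressions, with labels and marks on the leaves, for which the graph is in $\mathcal C$, the formulas define a path, and the marked vertices are those of the path. These conditions are monadic second-order, so a finite tree automaton recognizes them (see \cite{CE}). The number of marked leaves is unbounded. So in some expression, a branch has two nodes with the same state such that the context $K$ between them has a marked leaf. Repeating $K$ any number $n$ of times gives an accepted expression, with graph $G_n$. Replacing $K$ by a power, we may assume that it applies an idempotent recoloring to the graph below it.

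Write $(x,s)$ for the copy of a leaf $x$ of $K$ at {\it level} $s\in\{1,\ldots,n\}$. The leaves below all copies have level 0, and the remaining ones have level $n+1$. By idempotence, the adjacency of $(x,s)$ and $(y,t)$ with $s\le t$ depends only on $x$, $y$ and $\min(t-s,2)$. Call it $\rho(x,y)$ when $t-s\ge2$. For distinct vertices on levels $1,\ldots,n$, in any order, draw an arc $(x,s)\to(y,t)$ if their adjacency differs from $\rho(x,y)$. An arc raises the level by at most 1.

No directed path raises the level by $m$ or more. Otherwise, let $z_1,\ldots,z_m$ begin a shortest directed path between its ends. For $i<j$, there is an arc $z_i\to z_j$ exactly when $j=i+1$. In a sufficiently large $G_{n'}$, the translates of this sequence by multiples of $n+1$ levels are then the rows of an array excluded by $(*)$.

Take $n=2m+2$ and $d=n+1$. Let $X$ consist of levels $0,1,2$ and all vertices reachable from them. Define $X'$ likewise from levels $0,\ldots,m+2$. Then $X'\setminus X$ includes level $m+2$, and $X'$ misses levels $n$ and $n+1$. Each copy of $K$ has a marked vertex, so the defined path has an edge $pq$ with $p\in X'\setminus X$ and $q\notin X'\setminus X$.

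For $e=1,2,3$, map $G_n$ to $G_{n+4d}$ by fixing $X$, raising $X'\setminus X$ by $ed$ levels, and raising the rest by $4d$ levels. No arc leaves $X$ or $X'$, so these maps are label-preserving embeddings. They preserve existential formulas. Hence the common image of $q$ has three neighbors in the path defined in $G_{n+4d}$, a contradiction.
\end{proof}

The last paragraph of the next proof follows \cite{DMT}, where the whole class is assumed to be wqo with labels. A standard uncrossing argument allows us to use only Lemma~\ref{pump} instead.

\begin{lem}\label{rw}
The class $\mathcal C$ has bounded clique-width.
\end{lem}

\begin{proof}
Take $c$ and $f$ from Theorem~\ref{sep}. Let $G\in\mathcal C$ and let $A,B$ be disjoint sets of $c+1$ vertices. Call $(G,A,B)$ {\it linked} if $\rk(X)\ge c+1$ whenever $A\subseteq X\subseteq V(G)\setminus B$. Call it {\it minimal} if no proper induced subgraph including $A\cup B$ is linked.

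Consider a minimal triple, and call a set $X$ as above {\it tight} if $\rk(X)=c+1$. The sets $A$ and $V(G)\setminus B$ are tight. By submodularity, unions and intersections of tight sets are tight. For each $v\notin A\cup B$, some such set $X_v$ has rank at most $c$ in $G-v$, so $X_v$ and $X_v\cup\{v\}$ are tight in $G$. Let $X\subset X'$ be consecutive in a maximal chain of tight sets, and let $v\in X'\setminus X$. The set $X\cup(X_v\cap X')$ is tight, and remains so when $v$ is added. Hence $X'=X\cup\{v\}$. So $V(G)$ has an ordering in which every initial segment has rank at most $c+1$, and $G$ has rank-width at most $c+1$.

Viewed as graphs with three labels, the minimal triples form an antichain. By Lemma~\ref{pump}, they have at most $h$ vertices for some constant $h$.

Suppose that $G\in\mathcal C$ has a well-linked set $W$ of size $f(2c+h+3)$, and take the partition of Theorem~\ref{sep}. Choose $A\subseteq W$ from the first $c+1$ sets and $B\subseteq W$ from the last $c+1$. Then $(G,A,B)$ is linked. A minimal triple inside it misses one of the $h+1$ middle sets, and so has a cut of rank at most $c$ between $A$ and $B$. This contradiction bounds the rank-width.
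\end{proof}

Lemmas~\ref{pump} and~\ref{rw} give the criterion.

\begin{thm}\label{crit}
Let $\mathcal C$ be a class of bipartite graphs defined by finitely many forbidden induced subgraphs. If $\mathcal C$ contains no ladder of length $m$ for some $m$, then $\mathcal C$ is labelled wqo.
\end{thm}

\subsection{The class of $(P_7,H)$-free bipartite graphs, $H\in\mathcal S$}

Lemma~\ref{base} supplies an $S_{1,2,3}$ in every long $P_7$-free ladder. Our aim is to find the vertices that have to be added to it.

\begin{lem}\label{three}
In a $P_7$-free ladder, let $NU$ and $NV$ be mixed, and let a far vertex $y$ see $U$ but not $V$. Then at least one of the two pairs is a chain, and $N$ is not bent at $U,V$. In particular, no column is bent, no column lies in both a matching and a co-matching, and two columns matched to the same column are similar.
\end{lem}

\begin{proof}
If neither pair is a chain, each of $n_0,n_1$ has neighbors in $U$ and in $V$ not shared with the other. This gives a path $v\,n_0\,u\,y\,u'\,n_1\,v'$. If $N$ is bent at $U,V$, choose $n,n'$ so that $n$ has the larger neighborhood in $U$, and hence the smaller in $V$. This gives a path $u'\,y\,u\,n\,v\,n'\,v'$. For the first two consequences, take $y=n^+$.
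\end{proof}

\begin{lem}\label{max}
In each part of a $P_7$-free ladder, one of the sets $\delta(U)$ includes all the others. Hence some far vertex of that part sees every column $V$ of the other part with $\delta(V)\neq\emptyset$.
\end{lem}

\begin{proof}
Call a sequence of distinct columns $U,N_0,T_1,N_1,\ldots,T_\ell,N_\ell,V$ {\it bad} if neighboring terms form mixed pairs, and there are far vertices $y,z$ such that, among its terms, $y$ sees only $U$ and $z$ sees only $V$. By Lemma~\ref{valley}, it suffices to show that there is no bad sequence.

Take a shortest one. Its non-neighboring terms do not form mixed pairs. Also, a far vertex $w$ that sees some $T_i$ sees both $U$ and $V$. For if, say, $w$ does not see $V$, then the sequence from the last $T_i$ seen by $w$ to $V$ is bad.

No two neighboring pairs are both matchings. Indeed, if three successive terms $A,B,C$ are joined by matchings, then $A\equiv C$. If $D$ is the next term, then $CD$ is not a co-matching by Lemma~\ref{three}. It is not a chain, since $AD$ would then be a chain too. So the matchings extend over the whole sequence, and $U\equiv V$, which is false. It follows that each $N_i$ with $0<i<\ell$ is dense with some $T_j$, and hence is complete to $U$ and $V$.

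Below, $p\in N_0$ and $q\in N_\ell$. If $\ell=0$, there is a path $u'\,y\,u\,p\,v\,z\,v'$. So $\ell\ge1$, and each of $N_0V$ and $N_\ell U$ is complete or empty.

\medskip
{\it Case 1: the two pairs differ}, say $N_0V$ is empty and $N_\ell U$ is complete. No far vertex of $N_0$ sees $V$, so $N_0T_1$ is a matching. If some $t\in T_1$ has a non-neighbor $q$, there is a path $v'\,z\,v\,q\,u\,p\,t$. Otherwise $T_1N_\ell$ is complete, so $\ell\ge2$. Take $n\in N_1$ and $t,t'\in T_1$ with $n\sim t'$ and $n\not\sim t$. Choosing $v\not\sim q$ and $p\sim t$ gives the path $z\,v\,n\,t'\,q\,t\,p$.

\medskip
{\it Case 2: the two pairs have the same type.} For any $p,q$ we can then choose $u,v$ so that $p,q,u,v$ induce $2P_2$. A common neighbor of $p$ and $q$ in some $T_i$ would form a $P_7$ with these four vertices and $y,z$. So no $T_i$ has edges to both $N_0$ and $N_\ell$. In particular, $\ell\ge2$, and $T_1N_\ell$ and $T_\ell N_0$ are empty.

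If $N_1T_\ell$ is not complete, take $n\in N_1$, non-neighbors $t\in T_1$ and $t'\in T_\ell$ of $n$, and $p\sim t$, $q\sim t'$. With $u,v$ as above, these vertices form a $P_7$. So $N_1T_\ell$ is complete, and by symmetry so is $N_{\ell-1}T_1$.

If $N_0T_1$ and $N_\ell T_\ell$ were both dense, far vertices of $N_0$ and $N_\ell$ would see disjoint non-empty sets of the $T_i$, giving a shorter bad sequence. So assume that $N_\ell T_\ell$ is a matching. Take $t\in T_1$, $t'\in T_\ell$, $p\sim t$ and $q\sim t'$. Take $n\in N_1$ with $n\not\sim t$, $n'\in N_{\ell-1}$ with $n'\not\sim t'$, and $t''\in T_\ell$ with $t''\sim n'$. Then $p\,t\,n'\,t''\,n\,t'\,q$ is a $P_7$, a contradiction.
\end{proof}

\begin{lem}\label{dom}
In a $P_7$-free ladder, $\delta(B)\ne\emptyset$ for every column $B$ other than the first ten and the last ten.
\end{lem}

\begin{proof}
Suppose that $\delta(B)=\emptyset$. Both links at $B$ are matchings. Consider the maximal interval around $B$ whose links are matchings. By Lemmas~\ref{three} and~\ref{uniform}, its columns in each part are similar, it has at most six columns, and the two links leaving it are chains. So its first column $C'$ and its last column $C$ lie in the part opposite to $B$.

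Let $D'$ precede $C'$ and let $D$ follow $C$. Since $C\equiv C'$ and $C$ is not bent, either $d^-$ sees $C$ or $(d')^+$ sees $C'$. By reflection, assume the former, so that $c_i\sim d_j$ if and only if $j\le i$. Rename the last three columns of the interval $A,B,C$, and let $D,U,V,V'$ follow. We still have $\delta(B)=\emptyset$, so $B$ has no neighbors outside $A\cup C$. As $A\equiv C$, we have $\rho(A,D)=0$, and $a_0b_0c_0d_0$ is a path.

If $DU$ is not a chain, some $u$ is adjacent to $d_1$ but not $d_0$, and $a_0\,b_0\,c_0\,d_0\,c^+\,d_1\,u$ is a $P_7$. So $DU$ is a chain. As $D$ is not bent, $d_i\sim u_j$ if and only if $j>i$.

If $\rho(C,V)=1$, then $CV$ is complete, because $C$ is not bent. Taking $v\not\sim u_3$ gives the path $b_0\,c_0\,v\,c_1\,d_1\,u_3\,d_2$. So $\rho(A,V)=\rho(C,V)=0$.

If $\delta(V)\ne\emptyset$, Lemma~\ref{max} gives a far vertex $w$ seeing $D$ and $V$. Taking $v\sim u_0$ in a row $\ge0$ gives the path $a_0\,b_0\,c_0\,d_0\,w\,v\,u_0$. If $\delta(V)=\emptyset$, then $U\equiv V'$, so $\rho(D,V')=1$. Now $a_0\,b_0\,c_0\,d_0\,v'_0\,v_0\,u_0$ is a $P_7$.
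\end{proof}

\begin{thm}\label{pos7}
For every $H\in\mathcal S$, the $(P_7,H)$-free bipartite graphs are labelled wqo.
\end{thm}

\begin{proof}
We may assume that $H$ is obtained from $S_{1,2,3}$ by $h$ additions. We claim that every $P_7$-free ladder of length $13+20h$ contains $H$, with its bipartition respected. For $h=0$, this is Lemma~\ref{base}. For $h>0$, embed $H$ minus its last vertex, avoiding the first ten and last ten columns. By Lemmas~\ref{max} and~\ref{dom}, each part has a far vertex adjacent to all the chosen vertices of the other part. The same lemmas, applied to the complement, give a far vertex adjacent to none of them. This proves the claim, and Theorem~\ref{crit} applies.
\end{proof}

\subsection{The class of $(P_7,F+P_1)$-free bipartite graphs}

This class contains all segments, so Theorem~\ref{crit} does not apply to it directly. We treat long segments separately.

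\begin{lem}\label{short}
The $(P_7,F+P_1)$-free bipartite graphs containing no segment on 16 vertices are labelled wqo.
\end{lem}

\begin{proof}
Suppose that the class contains a ladder of length 16. By Lemma~\ref{uniform}, some column $N$ has neighboring columns $U,V$ such that a far vertex $y$ sees $U$ but not $V$. Apply Lemma~\ref{three}.

If both links at $N$ are chains, choose $u,v$ so that three vertices of $N$ are adjacent only to $v$, and one is adjacent to neither. Together with $y$, these vertices induce $F+P_1$. If only one link is a chain, choose $n,n'$ so that, in that link, three vertices are adjacent only to $n'$ and one is adjacent to neither. The other link has a vertex adjacent only to $n$, and again we get $F+P_1$. So there is no such ladder, and Theorem~\ref{crit} applies.
\end{proof}

\begin{lem}\label{long}
An $(F+P_1)$-free bipartite graph $G$ containing a segment on 16 vertices is a segment or a composition of two smaller graphs.
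\end{lem}

\begin{proof}
Let $\Sigma$ be a largest segment in $G$. It consists of $y_1,\ldots,y_n$ with $n\ge8$, of $x_2,\ldots,x_n$, and possibly of $x_1$ and $x_{n+1}$. Let $v\notin\Sigma$ be in the part of the $x_i$. We make two observations.
\begin{itemize}
\item[(1)] If $v\sim y_j$ and $l\ge j+5$, then $v\sim y_l$. Otherwise the edge $vy_j$, the claw $y_l,x_{j+2},x_{j+3},x_{j+4}$ and the vertex $x_l$ induce $F+P_1$.
\item[(2)] If $v\not\sim y_{i-1}$ and $v\sim y_i$, then $x_{i-1}$ and $x_{i+1}$ are not both in $\Sigma$. Otherwise the claw $y_i,v,x_{i-1},x_{i+1}$ and the edge $x_iy_{i-1}$ induce $F$. An isolated vertex is $x_{i+2}$ if $i\le n-2$, and is $y_1$ otherwise, by (1).
\end{itemize}
Suppose that $v$ has a neighbor and a non-neighbor among the $y_i$. By (2) and (1), it is adjacent to all or none of $y_2,\ldots,y_{n-1}$. In the first case its only non-neighbor is $y_1$, and $x_1\notin\Sigma$. In the second its only neighbor is $y_n$, and $x_{n+1}\notin\Sigma$. Either way $v$ extends $\Sigma$, a contradiction.

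The same holds in the other part, by symmetry. So the vertices outside $\Sigma$ fall into sets $X_1,Y_1$, adjacent to the whole opposite part of $\Sigma$, and $X_0,Y_0$, with no neighbor in $\Sigma$. There is no edge between $X_0$ and $Y_0$, since $\Sigma$ contains $K_{1,3}+P_1$.

If $X_1$ is complete to $Y_1$, then each of $X_1\cup Y_0$ and $X_0\cup Y_1$, if non-empty, splits off as a term of a composition. If both are empty, $G=\Sigma$. Otherwise let $x\in X_1$ and $y\in Y_1$ be non-adjacent. The edge $xy_1$ and the claw $y,x_3,x_4,x_5$ induce $F$. So $x$ is complete to $Y_0$, and $y$ is complete to $X_0$. The set of all ends of non-edges between $X_1$ and $Y_1$ is therefore completely joined to the rest of $G$, and again $G$ is a composition.
\end{proof}

\begin{thm}\label{exc}
The $(P_7,F)$-free and the $(P_7,F+P_1)$-free bipartite graphs are wqo but not labelled wqo.
\end{thm}

\begin{proof}
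A segment has a part-preserving embedding into every sufficiently long segment. So the segments and the graphs of Lemma~\ref{short} together are wqo under such embeddings. By Lemma~\ref{long} and Theorem~\ref{comp}(ii), both classes are wqo. Both contain all segments, so neither is labelled wqo, by Lemma~\ref{Z}.
\end{proof}

\subsection{The class of $(P_k,H)$-free bipartite graphs, $H\in\mathcal R$}

\begin{lem}\label{P2P4}
In a ladder of length at least 13 with no dominated $P_2+P_4$, all links are matchings and no pair is a chain.
\end{lem}

\begin{proof}
No column $B$ lies in both a matching $BA$ and a dense mixed pair $BC$. Otherwise take $c$ with neighbors $b_i,b_j$ and a non-neighbor $b_l$. Then $a_lb_l$ and $a_i\,b_i\,c\,b_j$ form a $P_2+P_4$ dominated by a far vertex of $C$. It therefore suffices to show that some link is a matching. Suppose that all links are dense.

No column $B$ is bent at columns $A,C$. Otherwise, say $a^+$ and $c^-$ see $B$. Then $b_0a_1$ and $b_3c_2b_5c_4$ form a $P_2+P_4$ dominated by $a^+$.

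Both $P_7$ and $S_{1,2,3}$ contain $P_2+P_4$, so no copy of either is dominated. By Lemma~\ref{base}, no vertex $u^*$ sees the whole opposite part. Hence the second outcome of Lemma~\ref{valley} holds. Let $N$ follow $U$ and let $N'$ precede $V$. Both are dense with $U$ and with $V$.

If $NV$ is mixed, there is a path $u'\,y\,u\,n\,v\,z\,v'$, dominated by $n^*$. The case when $N'U$ is mixed is symmetric. So $\ell\ge1$ and both pairs are complete. In the proof of Lemma~\ref{valley} the sequence was shortest, so some $T=T_i$ has the greatest set $\delta$ among $T_1,\ldots,T_\ell$. Then $t^*$ sees $N$ and $N'$. Choose $u\not\sim n$ and $v\not\sim n'$, then $t^*$, and then $y,z$. The path $y\,u\,n'\,t^*\,n\,v\,z$ is dominated by $n^*$, a contradiction.
\end{proof}

\begin{thm}\label{posk}
For every $k$ and every $H\in\mathcal R$, the $(P_k,H)$-free bipartite graphs are labelled wqo.
\end{thm}

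\begin{proof}
By Theorem~\ref{crit}, it suffices to find $H$ in every $P_k$-free ladder of length $k+13$. Such a ladder contains $P_6$ by Lemma~\ref{base}. Its rows are not paths, so it has a dense pair, which contains $K_{s,s}$.

A dominated $P_2+P_4$, with $s$ copies of the dominating vertex, contains $Q$, $R^1_s$, $R^2_s$ and $R^3_s$. So by Lemma~\ref{P2P4}, we may assume that all links are matchings and all other pairs are empty or complete.

Ignoring the first column, choose a complete pair $B<E$ at minimum distance. One exists because the ladder is $P_k$-free. Let $A$ and $C$ be the columns just before and after $B$. The columns $A,B,C,E$ contain $R^1_s$, $R^2_s$ and $R^3_s$. Let $U,V$ be the two columns just before $E$, in this order (possibly $U=C$). The cycle $e_0b_1e_3b_2$, the leaf $c_1$ and the path $e_0v_0u_0$ induce $Q$.
\end{proof}

\subsection{The classes of $(P_8,\Dom_i)$-free bipartite graphs}

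We write $[pq\,|\,p'q'\,|\,p''q'']$ for the domino formed by the paths $pp'p''$ and $qq'q''$ and the edges $pq$, $p'q'$, $p''q''$. Its vertices of degree 3 are $p'$ and $q'$. A dominated $P_6$ gives a $\Dom_2$. Adding two adjacent vertices, each complete to the opposite part, turns $2P_2+P_1$ into $\Dom_1$ and $P_2+P_3$ into $\Dom_3$.

\begin{lem}\label{tool}
\begin{itemize}
\item[(i)] A ladder with a bent column contains $\Dom_2$ and $\Dom_3$.
\item[(ii)] Let $NU$ and $NV$ be mixed. Suppose that a far vertex $w$ sees both $U$ and $V$, and a far vertex $y$ sees $U$ but not $V$. Then the ladder contains $\Dom_1$ and $\Dom_3$. It also contains $\Dom_2$, unless $NU$ is a chain and $NV$ is a matching.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $B$ be bent at $A,C$, where $a^+$ and $c^-$ see $B$. The domino $[b_1a_4\,|\,a^+b_3\,|\,b_5c_2]$ extends by the leaf $a_2$ and by the twin $c_{5/2}$.

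(ii) Take $n$ with neighbors $u,v$ and non-neighbors $u',v'$. The domino $[u'y\,|\,wu\,|\,vn]$ extends by the leaf $v'$ and by a second copy of $y$. Next, choose $n,n'$ suitably. If $NU$ is not a chain, there is a path $n'\,u'\,y\,u\,n\,v$. If $NU$ is a chain and $NV$ is dense, there is a path $u'\,y\,u\,n\,v\,n'$. Both are dominated by $w$.
\end{proof}

\begin{lem}\label{P8}
Every $P_8$-free ladder of length 100 contains $\Dom_1$, $\Dom_2$ and $\Dom_3$.
\end{lem}

\begin{proof}
Suppose that a $P_8$-free ladder $L$ of length 100 omits one of the three graphs.

\begin{claim}\label{c1}
If $A,B,C$ are consecutive among columns $3,\ldots,98$, and $AB$ and $BC$ are matchings, then $A\equiv C$.
\end{claim}

\begin{proof}
Otherwise, by reflection, a far vertex $y$ sees $A$ but not $C$. By Lemma~\ref{tool}(ii), no far vertex sees both. Let $D,E$ follow $C$. If $\rho(A,D)=0$, then $d_1$ extends the path $c_0\,b_0\,a_0\,y\,a_1\,b_1\,c_1$ to a $P_8$. So $\rho(A,D)=1$, and hence $\rho(C,D)=0$. The domino $[b_1c_1\,|\,a_1d_1\,|\,d_2a_0]$ extends to $\Dom_2$ by $b_0$ and to $\Dom_3$ by $d_3$. It remains to find $P_8$ or $\Dom_1$.

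Suppose that $AD$ is a chain. If $CD$ is a matching, then $c_3\,b_3\,a_3\,d_4\,a_0\,d_1\,c_1\,b_1$ is a $P_8$. If $CD$ is a chain, then $[d_1c_4\,|\,a_0d_3\,|\,d_5a_2]$ and $b_0$ form $\Dom_1$.

Suppose that $AD$ is complete. Then $CD$ is a matching. If $\rho(B,E)=1$, take $d\sim e$ in rows $\ge2$. Then $[a_0b_0\,|\,de\,|\,a_1b_1]$ and $a_2$ form $\Dom_1$. If $\rho(B,E)=0$, take $e\sim d_1$ in a row $\ge1$, and $d\not\sim e$. Then $[b_1c_1\,|\,a_1d_1\,|\,da_0]$ and $e$ form $\Dom_1$.
\end{proof}

\begin{claim}\label{c2}
No two consecutive links among columns $20,\ldots,80$ are matchings.
\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{c1} and Lemma~\ref{uniform}, the run of matchings through them has at most seven columns. Let $A,B,C$ be its last three columns and let $D$ follow. Then $A\equiv C$ and $CD$ is dense, so a far vertex $w\in D$ sees $A$ and $C$. Also $\rho(A,D)=\rho(C,D)$, so we can write $\{a_0,c_0\}=\{p,q\}$ with $d_0\sim p$ and $d_0\not\sim q$.

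Take neighbors $c_i,c_j$ of $d_0$ outside row 0. The domino $[b_0q\,|\,pw\,|\,d_0c_i]$ extends to $\Dom_2$ by $b_i$ and to $\Dom_3$ by $c_j$. If $CD$ is a chain, it extends to $\Dom_1$ by a non-neighbor of $d_0$ in $C$ outside row 0. If $CD$ is a co-matching, then $[d_1c_2\,|\,c_3d_4\,|\,d_2c_1]$ and $b_3$ form $\Dom_1$.
\end{proof}

\begin{claim}\label{c3}
Let $D,A,B,C$ be consecutive among columns $20,\ldots,80$, with $AB$ a matching. Then $L$ is $\Dom_2$-free and has no bent column, $DA$ and $BC$ are chains, and $DC$ is complete.
\end{claim}

\begin{proof}
By Claim~\ref{c2}, $DA$ and $BC$ are dense. So there are paths $d'\,a_i\,d\,a_0$ and $b_0\,c\,b_j\,c'$ with $i\ne j$. They form a $P_8$ if $DC$ is empty, so $DC$ is dense.

Suppose that $D$ is bent at $A,C$ and $C$ is bent at $B,D$. If $d^+$ sees $A$, then $b_1\,a_1\,d_4\,a_3\,b_3\,c_2\,b_5\,a_5$ is a $P_8$. If $d^-$ sees $A$, the same holds with all indices negated.

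So a far vertex of $C$ sees $B$ and $D$, or a far vertex of $D$ sees $A$ and $C$. Apply Lemma~\ref{tool}(ii) to $(N,U,V)=(A,D,B)$ or $(B,C,A)$, with $y\in N$. It gives $\Dom_1$ and $\Dom_3$. Hence $L$ is $\Dom_2$-free, and no column is bent. Now both applications are available, and they show that $DA$ and $BC$ are chains. If $DC$ were a chain, Lemma~\ref{tool}(ii) with $(N,U,V)=(D,C,A)$, $w=d^*$ and $y=b^*$ would give $\Dom_2$.
\end{proof}

\begin{claim}\label{c4}
No link among columns $30,\ldots,70$ is a matching.
\end{claim}

\begin{proof}
Suppose that $AB$ is such a link, and let $D,A,B,C,B',A'$ be consecutive. By Claim~\ref{c3}, it suffices to find a dominated $P_6$.

Suppose that $CB'$ is a matching. Then $AB'$ is empty, since otherwise Lemma~\ref{tool}(ii) gives $\Dom_2$, with $(N,U,V)=(B,A,C)$, $w=d^*$ and $y\in B'$. A path $b_i\,c\,b\,c_j$ extends to $a_i\,b_i\,c\,b\,c_j\,b'_j$, which is dominated by $d^*$.

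So $CB'$ is dense, and Lemma~\ref{tool}(ii) with $w=c^*$ gives $B\equiv B'$. In particular, $AB'$ is empty and $CB'$ is a chain. If $B'A'$ is dense, then likewise $C\equiv A'$, so $b_0,c_0,b'_0,a'_0$ induce a segment, that is, a $2P_2$. Adding $a_0$ and $b^*$ gives a $P_6$ dominated by $c^*$.

So $B'A'$ is a matching, and $BA'$ is empty. Claim~\ref{c3} applies to $B'A'$ as well. By reflection about $C$, we may therefore assume that $c^-$ sees $B$ and $B'$. Then $c_l\sim b_i$ if and only if $l\le i$, and $c_l\sim b'_i$ if and only if $l<i$. The following path is dominated by $c^*$:
\[
\begin{array}{ll}
a_1\,b_1\,c_1\,d_0\,a_0\,b_0&\text{if }\rho(D,A)=0,\\
a_0\,b_0\,c_0\,d_0\,a'_0\,b'_0&\text{if }\rho(D,A)=\rho(D,A')=1,\\
b_1\,a_1\,d_0\,c_2\,b'_3\,a'_3&\text{if }\rho(D,A)=1\text{ and }\rho(D,A')=0.
\end{array}
\]
This proves the claim.
\end{proof}

From now on we use only columns $30,\ldots,70$, whose links are dense. Call one of the columns $31,\ldots,69$ a {\it turn} if it is bent at its two neighbors. By Lemma~\ref{tool}(ii), the two neighbors of a non-turn are similar, and no far vertex sees both neighbors of a turn.

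If there are no turns, then by Lemma~\ref{uniform} a row contains $P_7$ or $S_{1,2,3}$. It therefore contains $P_6$, $P_2+P_3$ and $2P_2+P_1$. Each part has a far vertex seeing all the columns of the other part, so we obtain all three graphs $\Dom_i$. Hence there is a turn, and $L$ is $\Dom_1$-free by Lemma~\ref{tool}(i).

Suppose that a turn is next to a non-turn. By reflection, there are consecutive columns $A,B,C,D$ such that $B$ is a turn and $B\equiv D$. Then
\[
\rho(A,B)=\rho(B,C)=\rho(A,D)=1-\rho(C,D).
\]
So one of $b_0,d_0$ is adjacent to both $a_0$ and $c_0$, and the other to neither. One of $b_1,b_{-1}$ is adjacent only to $a_0$, and the other only to $c_0$. With a far vertex of $C$ seeing $B$ and $D$, these vertices form $\Dom_1$.

Thus all of the columns $31,\ldots,69$ are turns, and all links are chains with the same value of $\rho$. We now use only vertices in distinct rows, so we may reverse the order of the rows if necessary and assume that this value is 1. If $V$ is three columns after $U$, then $v^+$ sees the column before $V$, so it does not see $U$. Thus $u_i\not\sim v_j$ for $i<j$. For consecutive columns $A,B,C,D,E,U$, the vertices
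\[
a_1\,b_2\,c_5\,d_8\,c_0\,d_4\,e_6\,u_7
\]
form a $P_8$ unless $a_1\sim u_7$. In that case, replacing $a_1$ by $a_3$ gives a $P_8$. This contradiction proves the lemma.
\end{proof}

Lemma~\ref{P8} and Theorem~\ref{crit} yield the last positive result.

\begin{thm}\label{pos8}
For $H\in\{\Dom,\Dom_1,\Dom_2,\Dom_3\}$, the $(P_8,H)$-free bipartite graphs are labelled wqo.
\end{thm}

Theorems~\ref{neg7} and~\ref{neg8} show that the conditions of Theorem~\ref{main} are necessary. Cases (b)--(e) are Theorems~\ref{pos7}, \ref{exc}, \ref{pos8} and~\ref{posk}, and case (a) is Theorem~\ref{posk} with $H=P_6$. This proves Theorem~\ref{main}.

\end{document}
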